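# A short proof of the subquadratic bound for geometric offline k-server

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raghvendra, Shirzadian and Sowle showed that two offline server problems in the plane can be solved exactly with $\tilde O(\min\{nk,\,n^{1.8}\log\Delta\})$ weighted nearest-neighbor operations, where $\Delta$ is the spread. We give a short proof of their theorem in every fixed dimension. We run the Hungarian algorithm in phases, each of which doubles the price of an unmatched request. A phase removes the points in a few slabs, works in the resulting cells separately, and puts the points back. For the problem without prescribed starting positions, we also remove the factor $\log\Delta$.

## 1. Introduction

Fix a dimension $d$ and an $\ell_p$ norm, $1\le p\le\infty$. The cost of a sequence of points is the sum of the distances between consecutive points. We are given requests $r_1,\dots,r_n\in\mathbb R^d$ and an integer $1\le k\le n$.

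- **$k$-SP.** Partition the requests into $k$ subsequences of minimum total cost.
- **$k$-SPI (offline $k$-server).** We are also given $k$ server locations, listed before the requests. Partition the whole list into $k$ subsequences of minimum total cost, each beginning with a server.

The *spread* $\Delta$ is the ratio of the largest to the smallest nonzero distance between requests, or $1$ if all requests coincide. Counting the servers could only increase it. We read $\log\Delta$ as $\max\{1,\log_2\Delta\}$.

Coordinates are arbitrary reals, and arithmetic, comparisons and distance evaluations take unit time. A *dynamic weighted nearest-neighbor structure* stores points $z$ with weights $w(z)$ under insertions and deletions. Given $x$, it returns a point minimizing $\|x-z\|_p+w(z)$. Let $\Phi=\Phi(n)$ be its time per operation on $O(n)$ points. The notation $\tilde O$ hides powers of $\log n$ and constants depending on $d$.

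### Known results

Chrobak, Karloff, Payne and Vishwanathan [2] solved offline $k$-server in $O(kn^2)$ time in any metric. Vaidya's implementation of the Hungarian algorithm [3] solves geometric bipartite matching in $\tilde O(n^2\Phi)$ time. Exact subquadratic algorithms for planar matching problems such as [11, 12] require bounded integer coordinates. The best known bound for our two problems is the following.

**Theorem 1** (Raghvendra, Shirzadian and Sowle [1, Theorem 1.4 and Appendix C]). *Both $k$-SP and $k$-SPI can be solved exactly and deterministically in time*
$$\tilde O\Big(\min\big\{nk,\ n^{2-\frac1{2d+1}}\log\Delta\big\}\cdot\Phi\Big).$$
*In the plane the exponent is $1.8$.*

I know of no proof other than the one in [1], which builds on [5]. It uses a tree of rectangles, matchings in which points may be matched to rectangle boundaries, a constrained dual for these matchings, and a procedure for merging rectangles. Its analysis counts paths in symmetric differences, and charges searches in one rectangle to merges of others.

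### What is new

The main contribution is a simpler algorithm and proof for Theorem 1 (Sections 2–5), using none of that machinery.

Charge a price $\lambda$ for each unmatched request. While the price rises from $\lambda$ to $2\lambda$, edges longer than $2\lambda$ are useless. So removing every $s$-th slab of width $2\lambda$ splits the problem into independent cells, and a suitable choice of slabs removes only $O(n/s)$ points. Each cell is small relative to the price, so only $O(n/s+s^{2d})$ of its requests remain to be matched. Taking $s\approx n^{1/(2d+1)}$ gives the theorem.

The same algorithm yields a new bound. The authors of [1] ask whether $\log\Delta$ can be removed. Section 6 answers this for $k$-SP; the question for $k$-SPI is not settled here.

**Theorem 2.** *For any spread, $k$-SP can be solved exactly and deterministically in time $\tilde O(\min\{nk,\ n^{2-1/(2d+1)}\}\cdot\Phi)$.*

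### Credit and tools

Several ingredients also appear in [1]: the reduction to matching, chaining requests in a fine grid, choosing sparse strips by averaging, a priority queue of cells, adding servers one at a time, and splitting the graph into complete bipartite graphs. All are proved here. Removing a separator and reinserting it vertex by vertex is due to Lipton and Tarjan [6]. Periodic slabs are the shifting technique of Hochbaum and Maass [7] and Baker [8]. Section 2 is the standard Hungarian method [9, 10].

Apart from textbook graph algorithms, we use one data-structure result, which [1] also uses.

**Fact** (Eppstein [4]). *Given a nearest-neighbor structure as above, one can maintain two sets $P,Q$ of $O(n)$ weighted points under insertions and deletions, together with a pair $(x,z)\in P\times Q$ minimizing $w(x)+\|x-z\|_p+w(z)$. The reduction is deterministic and takes $O(\Phi\log^2 n)$ amortized time per update.*

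## 2. Matchings and the Hungarian search

Place two vertices $b_i\in B$ and $a_i\in A$ at each request $r_i$. For $k$-SPI, also place a vertex of $A$ at each server. Order the vertices as
$$\text{servers},\ b_1,a_1,b_2,a_2,\dots,b_n,a_n .$$
The graph $G$ joins each $a\in A$ to every later $b\in B$, with cost $c(ab)=\|a-b\|_p$. It has at most $3n$ vertices.

Read an edge $ab$ as "$b$ comes directly after $a$ in its subsequence". A matching is then the same thing as a partition into subsequences, with the same cost. Each subsequence begins at a server or at a request whose $b_i$ is unmatched. So both problems ask for a **cheapest matching of size $t$**, where $t=n-k$ for $k$-SP and $t=n$ for $k$-SPI. Such a matching exists.

In Sections 3 and 6 we also allow *virtual servers*. These are vertices of $A$ without a location, all joined to all of $B$ at one common cost.

Let $H$ be an induced subgraph. For a matching $M$ of $H$, let $u(M)$ be the number of unmatched $B$-vertices of $H$. A **state of $H$ at price $\lambda\ge0$** is a matching $M$ together with vertex weights $y\ge0$ such that:

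- **(S1)** $\operatorname{slack}(ab):=c(ab)+y(a)+y(b)-\lambda$ is nonnegative on every edge and zero on $M$.
- **(S2)** $y(v)=0$ for every unmatched vertex $v$.

**Lemma 1.** *In a state at price $\lambda$, every edge of $M$ costs at most $\lambda$, and $M$ minimizes $c(M)+\lambda u(M)$ over all matchings of $H$. In particular, $M$ is a cheapest matching of its size.*

*Proof.* The first claim follows from (S1) and $y\ge0$. Summing (S1) over any matching $M'$ gives $\lambda|M'|-c(M')\le\sum_v y(v)$. By (S1) and (S2), equality holds for $M$. Finally, $|M'|+u(M')$ does not depend on $M'$. ∎

**Lemma 2.** *Given a state at price $\lambda$ of an induced subgraph $H$ with $m$ vertices, each of the following operations takes $\tilde O(m\Phi)$ time.*

- **Add** *a vertex to $H$ and obtain a state at price $\lambda$. The size $|M|$ grows by $0$ or $1$.*
- **Remove** *a vertex from $H$ and obtain a state at price $\lambda$. The size $|M|$ does not grow.*
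- *Compute a* **threshold** *$\tau\in[\lambda,\infty]$ for the next two operations. It is finite unless $M$ has maximum size.*
- **Raise:** *for any given finite $\mu\in[\lambda,\tau]$, obtain a state at price $\mu$ with the same matching.*
- **Augment:** *if $\tau<\infty$, obtain a state at price $\tau$ with one more edge.*

*Proof.* All the operations use the same search.

*The search.* Suppose (S1) holds. Let $X$ be one side of $H$, let $Y$ be the other, and let $U\subseteq X$ consist of unmatched vertices. Direct the edges of $M$ from $Y$ to $X$ and all other edges from $X$ to $Y$. Using slacks as lengths, let $D(v)\in[0,\infty]$ be the distance from $U$ to $v$.

To *shift by* a finite $\delta\ge0$, put $h(v)=\max\{0,\delta-D(v)\}$, subtract $h$ from $y$ on $X$, and add $h$ to $y$ on $Y$. The slack of an edge $xv$ with $x\in X$ changes by $h(v)-h(x)$.

- If $xv\in M$, it is the only arc entering $x$, and $x\notin U$. So $D(x)=D(v)$ and the slack stays zero.
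- Otherwise $D(v)\le D(x)+\operatorname{slack}(xv)$, so $h(v)-h(x)\ge-\operatorname{slack}(xv)$. Equality holds along any shortest path from $U$ of length at most $\delta$.

Thus (S1) survives the shift. It also survives if we then *flip* such a path, exchanging its matching and non-matching edges.

*Add and Remove.* Give an added vertex the weight $\lambda$, which satisfies (S1). When a matched vertex is removed, leave its mate unmatched. In either case (S2) fails at no more than one vertex $x_0$. To repair it, search from $U=\{x_0\}$ and shift by
$$\delta=\min\Big(\{D(v):v\in Y\text{ unmatched}\}\cup\{D(x)+y(x):x\in X\}\Big)\le y(x_0).$$
This choice keeps $y\ge0$. It changes no unmatched vertex other than $x_0$, because the other unmatched vertices of $X$ are unreachable.

Flip a shortest path from $x_0$ to a vertex $z$ attaining the minimum. If $z\in Y$, both $x_0$ and $z$ become matched, and $|M|$ grows by one. If $z\in X$, then $z$ is now unmatched in place of $x_0$ (possibly $z=x_0$), and its new weight is zero. Either way (S2) holds. A removal needs a repair only if it destroyed an edge of $M$, so the size claims follow.

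*Threshold, Raise and Augment.* Search with $X=B$ and with $U$ the set of all unmatched $B$-vertices. Put
$$\tau=\lambda+\min\{D(a):a\in A\text{ unmatched}\}.$$
If $\tau=\infty$, there is no augmenting path, so $M$ has maximum size.

To raise, shift by $\delta=\mu-\lambda$, and then add $\delta$ to the price and to every $y(b)$, $b\in B$. The second step changes no slack. Overall, $y(b)$ grows by $\delta-h(b)\ge0$, which is zero on $U$. Unmatched vertices of $A$ have $h=0$. So we have a state at price $\mu$. To augment, raise to $\tau$ and flip a shortest path to a nearest unmatched vertex of $A$.

*Running time.* Run Dijkstra's algorithm, settling the mate of a vertex $v\in Y$ as soon as $v$ is settled. Each step needs an edge from a settled $x\in X$ to an unsettled $v\in Y$ that minimizes
$$\big(D(x)+y(x)\big)+c(xv)+y(v).$$
Cut the ordered vertex list in half. The $A$-vertices of the first half and the $B$-vertices of the second form a complete bipartite graph. Recursing on both halves partitions the edges into complete bipartite graphs, with each vertex in $O(\log m)$ of them. In each of these, maintain the best pair using the Fact, and keep these pairs in a heap. Virtual servers form one more complete bipartite graph, with constant costs, for which two heaps suffice. Each vertex enters and leaves each of its structures at most once, so the search takes $\tilde O(m\Phi)$ time. ∎

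## 3. The bound $\tilde O(nk\Phi)$

**Lemma 3.** *Given $m$ requests and $j$ real or virtual servers, $1\le j\le m+1$, a state in which all of $B$ is matched can be found in $\tilde O(mj\Phi)$ time.*

*Proof.* Start with one server $a_0$ and the matching $\{a_{i-1}b_i:1\le i\le m\}$. Let $c_i=c(a_{i-1}b_i)$ and $L=\max_i c_i$. Set
$$\lambda=(m+1)L,\qquad y(a_i)=(m-i)L,\qquad y(b_i)=iL-c_i .$$
These weights are nonnegative, and matching edges have slack zero. Any other edge $a_ib_l$ has $l\ge i+2$, so $y(a_i)+y(b_l)\ge(m+2)L-c_l\ge\lambda$. The only unmatched vertex is $a_m$, which has weight zero. So this is a state. Now Add the other $j-1$ servers; the matching does not shrink. ∎

By Lemma 1, this solves $k$-SPI in $\tilde O(nk\Phi)$ time.

For $k$-SP, use $k$ virtual servers of cost zero. Every matching of size $n-k$ in $G$ extends, at no cost, to one covering $B$. So the matching from Lemma 3 costs at most the $k$-SP optimum. At least $n-k$ of its edges lie in $G$, and any $n-k$ of those form an optimal solution.

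## 4. Two geometric lemmas

Set
$$s=\big\lceil n^{1/(2d+1)}\big\rceil,\qquad q=\lceil 3dn/s\rceil+s^{2d}=O\big(n^{1-1/(2d+1)}\big).$$
For $\lambda>0$, call an induced subgraph of $G$ **$\lambda$-small** if it contains both or neither of $a_i,b_i$ for each $i$, and its requests are covered by $s^d$ axis-parallel cubes of side $2\lambda$.

**Lemma 4.** *A $\lambda$-small subgraph has a matching $M'$ with $c(M')+\lambda u(M')\le q\lambda$. Hence each of its states at price $\lambda$ has $u(M)\le q$.*

*Proof.* Divide each cube into $s^d$ subcubes of side $2\lambda/s$, and assign each request to one subcube containing it. Within each subcube, chain the requests in order of arrival. Each edge costs at most $2d\lambda/s$, and each subcube leaves at most one $B$-vertex unmatched. Thus
$$c(M')+\lambda u(M')\le 2dn\lambda/s+s^{2d}\lambda\le q\lambda .$$
The second claim follows from Lemma 1. ∎

**Lemma 5.** *For any $\lambda>0$, we can find in $O(n\log n)$ time a set $S$ of at most $q$ vertices and a partition of $G-S$ into nonempty $\lambda$-small subgraphs, called cells, such that vertices in different cells are more than $2\lambda$ apart.*

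*Proof.* On each axis, cover the vertex coordinates greedily from left to right by disjoint intervals $[x,x+2\lambda)$, numbered consecutively. Each vertex gets $d$ interval numbers. For $0\le j<s$, let $S_j$ consist of the vertices with some number congruent to $j$ modulo $s$. Each vertex lies in at most $d$ of these sets. So the smallest one, $S=S_j$, has at most $3dn/s\le q$ vertices.

On each axis, deleting the intervals numbered $j$ modulo $s$ leaves runs of fewer than $s$ consecutive intervals. Put two vertices of $G-S$ in the same cell if they lie in the same run on every axis. A cell is covered by at most $s^d$ products of intervals, and membership depends only on location. So each cell is $\lambda$-small. Vertices in different cells are separated on some axis by a whole deleted interval. The construction needs only sorting and counting. ∎

## 5. The algorithm

We maintain a state of $G$ with $|M|\le t$.

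**Start.** Let $\gamma$ be the smallest nonzero distance between requests, or $1$ if there is none. Put $\lambda=\gamma/3$. Chain the requests at each location in order of arrival. Match the first request at each location to its nearest server, if there is one within distance $\lambda$. No server is that close to two request locations, so this gives a matching $M$.

Put $y(b)=\lambda-c(ab)$ for $ab\in M$, and $y=0$ elsewhere. Every matched $b$ uses a cheapest incident edge, and every edge at an unmatched $b$ costs more than $\lambda$. So this is a state. If $|M|>t$, the problem is $k$-SP and all edges of $M$ cost zero, so we return any $t$ of them.

This takes $\tilde O(n\Phi)$ time by sorting and nearest-neighbor queries. To find $\gamma$, insert the distinct request locations one by one, querying each before inserting it.

**Phases.** While $|M|<t-q$, do the following, where $\lambda$ is the price at the start of the phase.

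1. Find $S$ and the cells by Lemma 5. Remove the vertices of $S$ one at a time.
2. Restrict the state to each cell, and keep the cells' thresholds in a heap. While the total matching size is less than $t-q$ and the smallest threshold is at most $2\lambda$, Augment in a cell with that threshold and recompute its threshold.
3. Let $\mu$ be the minimum of $2\lambda$ and all current thresholds. Raise every cell to price $\mu$, and take the union of the cells' states.
4. Add the vertices of $S$ back one at a time.

**Finish.** Augment in $G$ until $|M|=t$, and return $M$.

### Correctness

After step 1, every edge of $M$ costs at most $\lambda$, so it lies within one cell. The restrictions in step 2 are therefore states.

In step 2 the smallest threshold never decreases, because a cell's new threshold is at least its new price, which is its old threshold. Each cell's price is either $\lambda$ or an earlier smallest threshold that was at most $2\lambda$. So $\mu$ lies between the price and the threshold of every cell, and step 3 is allowed.

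An edge between different cells costs more than $2\lambda\ge\mu$, so its slack at price $\mu$ is positive. The union in step 3 is thus a state of $G-S$, with at most $t-q$ edges. Step 4 adds at most $|S|\le q$ edges, giving a state of $G$ with $|M|\le t$.

In the finish, the threshold is finite while $|M|<t$, since $G$ has a matching of size $t$. By Lemma 1, the output is a cheapest matching of size $t$.

### Running time

*There are $O(\log\Delta)$ phases.* If $\mu<2\lambda$, then step 2 stopped at size $t-q$. Step 4 does not shrink the matching, so this phase is the last. Every other phase doubles the price.

Once $2\lambda\ge\gamma\Delta$, all requests fit in one cube of side $2\lambda$, so $G$ itself is $\lambda$-small. Lemma 4 then gives $|M|\ge n-q\ge t-q$, and no further phase starts. As the initial price is $\gamma/3$, there are at most $\log_2\Delta+2$ phases.

*Each phase takes $\tilde O(qn\Phi)$ time.* Steps 1 and 4 perform at most $2q$ operations on $O(n)$ vertices. By Lemma 4, each cell begins step 2 with at most $q$ unmatched $B$-vertices, so it is augmented at most $q$ times. A cell with $m$ vertices therefore takes $\tilde O(qm\Phi)$ time in steps 2 and 3, and the cell sizes sum to at most $3n$.

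The finish performs at most $q$ augmentations. The total time is
$$\tilde O(qn\Phi\log\Delta)=\tilde O\big(n^{2-1/(2d+1)}\,\Phi\log\Delta\big).$$
Run this algorithm and that of Section 3 in lockstep, and stop when either finishes. This proves Theorem 1. ∎

## 6. Removing the spread for $k$-SP

To prove Theorem 2, we start the same algorithm at a better price. Assume $t=n-k\ge1$, since otherwise the empty matching is optimal.

**The starting price.** Let $\beta$ be the least number such that some forest on the $n$ requests has $t$ edges, each of length at most $\beta$. By Kruskal's rule, the $t$ shortest edges of a minimum spanning tree form such a forest. Prim's algorithm finds this tree in $\tilde O(n\Phi)$ time using the Fact.

The forest has $k$ components, each of diameter at most $n\beta$. Chaining each component in order of arrival gives a matching $M^*$ with
$$u(M^*)=k,\qquad c(M^*)\le n^2\beta .$$
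If $\beta=0$, return $M^*$. Otherwise start at price $\lambda=\beta/2$.

In any state at this price, the matching forms a forest of paths on the requests, with all edges shorter than $\beta$. Hence $|M|<t$, as required. At any price of at least $n^2\beta$, comparison with $M^*$ in Lemma 1 gives $u(M)\le k+1$, so $|M|\ge t-1\ge t-q$. There are therefore only $O(\log n)$ phases.

**The starting state.** It remains to build a state at price $\lambda=\beta/2$ in $\tilde O(qn\Phi)$ time. Find $S$ and the cells by Lemma 5.

To a cell with $m$ requests, attach $\min\{m,q\}+1$ virtual servers of cost $\lambda$, and apply Lemma 3. In $\tilde O(qm\Phi)$ time this gives a state, at some price $\Lambda$, that matches all the cell's $B$-vertices.

The matching $M'$ of Lemma 4 has $u(M')\le\min\{m,q\}$. So it extends, using virtual servers, to a matching of size $m$ and cost at most $q\lambda$. By Lemma 1, our matching also costs at most $q\lambda$. It therefore uses at most $\min\{m,q\}$ virtual servers, and some virtual server is unmatched and has weight zero.

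Applying (S1) to the edges of that server gives $y(b)\ge\Lambda-\lambda$ for every $b$. If $b$ is matched to a virtual server $z$, then $y(b)=\Lambda-\lambda-y(z)$, so equality holds. Now delete the virtual servers, and subtract $\Lambda-\lambda$ from the price and from every $y(b)$. Slacks are unchanged, weights remain nonnegative, and the newly unmatched vertices have weight zero. This is a state of the cell at price $\lambda$.

As in Section 5, the union of these states is a state of $G-S$, and we Add the vertices of $S$. The construction takes $\tilde O(qn\Phi)$ time in total, as do the $O(\log n)$ phases and the finish. Together with Section 3, this proves Theorem 2. ∎
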